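\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\B}[1]{\boldsymbol{#1}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\bo}{\beta^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\B{u}}\newcommand{\bv}{\B{v}}\newcommand{\bw}{\B{w}}
\newcommand{\bz}{\B{z}}\newcommand{\bg}{\B{g}}\newcommand{\bff}{\B{f}}
\newcommand{\bmu}{\B{\mu}}\newcommand{\bxi}{\B{\xi}}\newcommand{\bpi}{\B{\pi}}
\newcommand{\bH}{\B{H}}\newcommand{\bV}{\B{V}}\newcommand{\bW}{\B{W}}
\newcommand{\bA}{\B{A}}\newcommand{\bF}{\B{F}}\newcommand{\bP}{\B{P}}
\newcommand{\qed}{\hfill$\Box$}

\title{Cahn--Hilliard equation and dynamic boundary condition\\
without a dominating boundary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cahn--Hilliard system with a dynamic boundary condition of the same type is
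studied for an arbitrary pair of maximal monotone graphs in the bulk and on the
boundary. The usual assumption that the boundary graph dominates the bulk graph is
removed. The system is always well posed once the constraint of the bulk potential
is added to the boundary graph, and the pairs for which this correction is never
needed are determined. An explicit condition on the two graphs is shown to be
necessary and sufficient for $H^2$ regularity in space and for the existence of
strong solutions. For bounded singular potentials in three dimensions, the
existence of weak solutions is characterized as well.

\vspace{2mm}
\noindent\textbf{Key words:} Cahn--Hilliard system, dynamic boundary condition,
singular potentials, compatibility condition, boundary layer, strong solution.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K61, 35K25, 35B65, 35D30, 35D35.
\end{abstract}

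\section{Introduction}

The Cahn--Hilliard equation \cite{CH58} is the standard model of phase separation
in a binary mixture. For a wall that stores material and exchanges it with the
interior, Goldstein, Miranville and Schimperna \cite{GMS11} coupled it with a second
equation of the same type on the wall. Let $T>0$, let $\Omega\subset\mathbb R^d$,
$d\in\{2,3\}$, be a bounded connected domain with smooth boundary $\Gamma$ and outer
normal $\nu$, and put $Q:=\Omega\times(0,T)$, $\Sigma:=\Gamma\times(0,T)$. The order
parameter $u$ and the chemical potential $\mu$ solve
\begin{gather}
\partial_tu-\Delta\mu=0\quad\text{in }Q,\label{p1}\\
\mu=-\Delta u+\xi+\pi(u)-f,\quad \xi\in\beta(u)\quad\text{in }Q,\label{p2}\\
u_\Gamma=u_{|\Gamma},\quad\mu_\Gamma=\mu_{|\Gamma},\quad
\partial_tu_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0\quad\text{on }\Sigma,\label{p3}\\
\mu_\Gamma=\partial_\nu u-\Delta_\Gamma u_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)-f_\Gamma,
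\quad\xi_\Gamma\in\beta_\Gamma(u_\Gamma)\quad\text{on }\Sigma,\label{p4}\\
u(0)=u_0\quad\text{in }\Omega,\qquad u_\Gamma(0)=u_{0\Gamma}\quad\text{on }\Gamma.\label{p5}
\end{gather}
We call this problem (P). It conserves the total mass $\int_\Omega u+\int_\Gamma u_\Gamma$.
The maximal monotone graphs $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hb_\Gamma$
come from the convex parts of two double-well potentials, and $\pi,\pi_\Gamma$ are
Lipschitz continuous.

Colli and Fukao \cite{CF15} proved that (P) has weak and strong solutions, both with
$H^2$ regularity in space, provided that the minimal sections of the graphs satisfy
\begin{equation}\label{dom}
D(\beta_\Gamma)\subseteq D(\beta),\qquad
|\bo(r)|\le c_1|\bo_\Gamma(r)|+c_0\quad\text{for all }r\in D(\beta_\Gamma).
\end{equation}
This domination condition appears in \cite{CC13,CGS14} and has remained the standing
assumption in later work, for instance \cite{CFW20,FW21,GKS25,KPSY26}.

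Less is known when the bulk potential is the more singular one. For a regular
boundary potential and a boundary condition of Allen--Cahn type, Gilardi, Miranville
and Schimperna \cite{GMS09} obtained weak solutions under a sign condition. In the
same setting Miranville and Zelik \cite{MZ10} introduced variational solutions. They
proved $L^2$ bounds for the second derivatives that involve a tangential direction,
and an $L^1$ bound for the second normal derivative. They also showed that the
boundary condition holds if the bulk potential blows up at the pure phases, and that
it can fail for the logarithmic potential. Cherfils, Gatti and Miranville
\cite{CGM13} carried the variational approach over to (P). A similar failure of the
boundary condition in elliptic obstacle problems was studied in \cite{AIMT08}.

Here we determine what can replace \eqref{dom}. Three conditions on the pair
$(\beta,\beta_\Gamma)$, called (B), (G) and (S), are stated in Subsection~2.2.
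\begin{itemize}
\item For \emph{every} pair, the problem is well posed and \eqref{p2}, \eqref{p4}
hold almost everywhere, once $\beta_\Gamma$ is replaced by
$\beta_\Gamma+\partial I_{\overline{D(\beta)}}$. Problem (P) itself is solvable for
all data if and only if (B) holds.
\item The existence theorem of \cite{CF15} for weak solutions is true under (B) and
(G), which are much weaker than \eqref{dom}. If $d=3$ and the potentials are bounded
on a bounded common domain, these two conditions are also necessary.
\item For every pair and in both dimensions, $H^2$ regularity in space holds for all
data if and only if (G) or (S) holds at each end of the common domain. The same
criterion governs strong solutions.
\end{itemize}
In particular, a logarithmic bulk potential gives $u\in L^2(0,T;H^2(\Omega))$ with
any boundary potential. One case is not settled. When (S) holds and (G) fails, we
have $u(t)\in H^2(\Omega)$ for almost all $t$, but we do not have an exact criterion
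for the square integrability of this norm in time. We show by an example that it
can fail.

The proofs start from tangential regularity, as in \cite{MZ10}. This reduces
\eqref{p2} to an ordinary differential inclusion on each normal segment, for which we
prove a sharp estimate. The counterexamples are built by concentrating
one-dimensional boundary layers at a point of $\Gamma$.

Section~2 contains the statements and some examples. Sections~3 and~4 treat the
evolution problem by means of two propositions on the subdifferential of the energy,
which are proved in Section~5. The necessity statements are proved in Section~6, and
three lemmas of real analysis are collected in the Appendix. The sections are:
\begin{itemize}\itemsep0pt
\item[1.] Introduction
\item[2.] Main results (weak formulation; solutions and main theorems; examples;
abstract formulation)
\item[3.] Continuous dependence
\item[4.] Existence (approximation; a priori estimates; passage to the limit; regularity)
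\item[5.] The subdifferential of the energy
\item[6.] Necessity of the conditions
\item[7.] Appendix
\end{itemize}

\section{Main results}

\subsection{Weak formulation}

We keep the notation of \cite{CF15}. Let $H:=L^2(\Omega)$, $V:=H^1(\Omega)$,
$H_\Gamma:=L^2(\Gamma)$, $V_\Gamma:=H^1(\Gamma)$. A bold letter denotes a pair
$\bz=(z,z_\Gamma)$, and $(\cdot,\cdot)$ is the inner product of
$\bH:=H\times H_\Gamma$. Put
\begin{gather*}
\bV:=\{\bz\in V\times V_\Gamma:z_\Gamma=z_{|\Gamma}\},\qquad
\bW:=\bV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr),\\
\bW_1:=\{\bz\in\bV:z\in W^{2,1}(\Omega)\cap C(\overline\Omega),\
z_\Gamma\in H^2(\Gamma),\ \partial_\nu z\in H_\Gamma\},
\end{gather*}
with their natural norms, and
\[
a(\bu,\bz):=\int_\Omega\nabla u\cdot\nabla z+\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma z_\Gamma,
\qquad\bA\bz:=(-\Delta z,\partial_\nu z-\Delta_\Gamma z_\Gamma).
\]
Let $m(\bz):=(\bz,\B1)/(|\Omega|+|\Gamma|)$, $\bP\bz:=\bz-m(\bz)\B1$,
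$\bH_0:=\bP\bH$ and $\bV_0:=\bP\bV$. We use the following facts from
\cite[Lemmas A--C]{CF15}. The form $a$ is an equivalent inner product on $\bV_0$,
which defines the norm $|\cdot|_{\bV_0}$ and the duality map $\bF:\bV_0\to\bV_0^*$.
The embedding $\bV_0\subset\bH_0$ is dense and compact. The operator $\bF^{-1}$ maps
$\bH_0$ boundedly into $\bW$, and $\bA\bF^{-1}$ is the identity of $\bH_0$. Writing
$|\cdot|_*$ for the norm of $\bV_0^*$, we have
\begin{equation}\label{interp}
|\bz|_{\bH}^2\le|\bz|_*|\bz|_{\bV_0}\quad\text{for all }\bz\in\bV_0.
\end{equation}
With $m_0:=m(\bu_0)$ and $\bv:=\bu-m_0\B1$, the weak form of \eqref{p1}, \eqref{p3} is
\begin{equation}\label{wf}
\bv'+\bF\bP\bmu=\B0\quad\text{in }\bV_0^*,\ \text{a.e. in }(0,T).
\end{equation}

\subsection{Definition of the solutions and main theorems}

Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $\hb,\hb_\Gamma:\mathbb R\to[0,+\infty]$ are convex and lower
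semicontinuous, $\hb(0)=\hb_\Gamma(0)=0$, and
$0\in J:=\operatorname{int}D(\beta)\cap\operatorname{int}D(\beta_\Gamma)$;
\item[(A2)] $\pi,\pi_\Gamma:\mathbb R\to\mathbb R$ are Lipschitz continuous.
\end{itemize}
Once $J\ne\emptyset$, the conditions at the point $0$ are only a normalization: take
any point of $J$ as the origin and move constants into $\pi,\pi_\Gamma$. We call the
data \emph{admissible} if
\begin{itemize}
\item[(A3)] $\bff\in W^{1,1}(0,T;\bH)+L^2(0,T;\bV)$;
\item[(A4)] $\bu_0\in\bV$, $\hb(u_0)\in L^1(\Omega)$,
$\hb_\Gamma(u_{0\Gamma})\in L^1(\Gamma)$ and $m_0\in J$.
\end{itemize}
Let $K:=\overline{D(\beta)}$, with indicator function $I_K$. The \emph{relaxed
problem} (R) is (P) with $\beta_\Gamma$ replaced by
\[
\widetilde\beta_\Gamma:=\beta_\Gamma+\partial I_K=\partial(\hb_\Gamma+I_K).
\]

\paragraph{Definition 2.1.}
{\it A triplet $(\bu,\bmu,\bxi)$ is a generalized solution of {\rm(P)} if
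\begin{gather*}
\bv\in H^1(0,T;\bV_0^*)\cap L^\infty(0,T;\bV_0)\cap L^2(0,T;\bW_1),\\
\bmu\in L^2(0,T;\bV),\qquad\bxi\in L^2(0,T;L^1(\Omega)\times H_\Gamma),
\end{gather*}
if \eqref{wf} holds, and if \eqref{p2}, \eqref{p4}, \eqref{p5} hold almost everywhere.
It is a weak solution if also $\bu\in L^2(0,T;\bW)$, so that $\bxi\in L^2(0,T;\bH)$.
It is strong on $(t_0,T)$ if
\begin{gather*}
\bv\in W^{1,\infty}(t_0,T;\bV_0^*)\cap H^1(t_0,T;\bV_0)\cap L^\infty(t_0,T;\bW),\\
\bmu\in L^\infty(t_0,T;\bV)\cap L^2(t_0,T;\bW),\qquad\bxi\in L^\infty(t_0,T;\bH).
\end{gather*}
The same terms are used for {\rm(R)}.}

\medskip
Weak and strong solutions are those of \cite{CF15}. The trace of a function with
values in $K$ takes its values in $K$. Hence every solution of (P) solves (R).

We state the conditions on the graphs at the right end $b:=\sup J\in(0,+\infty]$ of
$J$. Those at the left end are obtained by the reflection $r\mapsto-r$. Put
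$\Theta(r):=\hb(r)+|\bo_\Gamma(r)|^2$ for $r\in D(\beta_\Gamma)$. For $0\le\rho<b$ and
$\rho\le r\le b$ put
\[
G(\rho,r):=\int_\rho^r\frac{\bo(s)^2}{\sqrt{\hb(s)-\hb(\rho)}}\,ds,\qquad
N(\rho):=\int_0^\rho\frac{\bo(s)^{3/2}}{\sqrt{\rho-s}}\,ds,
\]
where $0/0:=0$. The conditions are:
\begin{itemize}
\item[(B)] If $b\in\operatorname{int}D(\beta_\Gamma)$, then $\hb(b)=+\infty$.
\item[(G)] Either $d=2$ and $b=+\infty$, or there are $C>0$ and $\alpha\in(0,2)$ such that
\[
G(\rho,r)\le C\bigl(N(\rho)+\Theta(r)+e^{r^\alpha}\bigr)\quad\text{for all }0\le\rho\le r<b.
\]
\item[(S)] Either $b=+\infty$, or
$\displaystyle\int_0^b(b-r)^{(d-3)/2}\,\Theta(r)^{(5-d)/4}\,dr=+\infty$.
\end{itemize}
Roughly, $G(\rho,r)$ is the integral of $\xi^2$ across a boundary layer that descends
from $r$ and comes to rest at $\rho$, while $N(\rho)$ is the cost of holding it at
rest there. Condition (S) keeps $u_\Gamma$ away from $b$.

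\paragraph{Theorem 2.1.}
{\it Let $\bu^{(1)},\bu^{(2)}$ be the first components of generalized solutions of
{\rm(R)} with the same $m_0$, and let $\bw:=\bu^{(1)}-\bu^{(2)}$. Then, for
$0\le s\le t\le T$ and with $C$ depending only on $\Omega,T,\pi,\pi_\Gamma$,}
\[
|\bw(t)|_*^2+\int_s^t|\bw|_{\bV_0}^2\le
C\Bigl(|\bw(s)|_*^2+\int_s^t|\bff^{(1)}-\bff^{(2)}|_{\bV^*}^2\Bigr).
\]

\paragraph{Theorem 2.2.}
{\it Problem {\rm(R)} has a generalized solution for all admissible data. Problem
{\rm(P)} has a generalized solution for all admissible data if and only if {\rm(B)}
holds at both ends of $J$. In that case the two problems have the same solutions.}

\paragraph{Theorem 2.3.}
{\it If {\rm(G)} holds at both ends of $J$, every generalized solution of {\rm(R)}
with admissible data is a weak solution. If $J$ is bounded, {\rm(G)} holds at both
ends if and only if all these solutions satisfy
\begin{equation}\label{lin}
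|\bu|_{L^2(0,T;\bW)}\le C\bigl(1+|\bu|_{L^2(0,T;\bH)}+|\bmu+\bff|_{L^2(0,T;\bH)}\bigr)
\end{equation}
with a constant $C$ independent of the data.}

\medskip
For solutions that are strong up to $t=0$ we use the condition
\begin{itemize}
\item[(A5)] $\bmu_0+\bff(0)-\bpi(\bu_0)\in\partial\Phi(\bu_0)$ for some $\bmu_0\in\bV$.
\end{itemize}
Here $\bpi(\bz):=(\pi(z),\pi_\Gamma(z_\Gamma))$, and $\Phi$ is the energy defined in
Subsection~2.4. Condition (A5) says that the initial chemical potential lies in
$\bV$. It follows from assumption (A9) of \cite{CF15} by letting the regularization
parameter there tend to zero.

\paragraph{Theorem 2.4.}
{\it The following statements about the generalized solutions of {\rm(R)} are equivalent.
\begin{itemize}
\item[\rm(i)] At each end of $J$, at least one of {\rm(G)} and {\rm(S)} holds.
\item[\rm(ii)] For all admissible data, $\bu(t)\in\bW$ for almost all $t\in(0,T)$.
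\item[\rm(iii)] For all admissible data with $\bff\in H^1(0,T;\bH)$, the solution is
strong on $(t_0,T)$ for every $t_0>0$, and on $(0,T)$ if {\rm(A5)} holds.
\end{itemize}
If {\rm(i)} fails, there is a time-independent solution with $u\notin H^2(\Omega)$.}

\medskip
The next statement follows at once from Theorems 2.1--2.4.

\paragraph{Corollary 2.5.}
{\it Suppose that {\rm(S)} fails at both ends of $J$. This is the case if $d=3$, $J$
is bounded, and $\hb,\hb_\Gamma$ are bounded on $J$. Then {\rm(P)} has a weak solution
for all admissible data if and only if {\rm(B)} and {\rm(G)} hold at both ends.}

\subsection{Examples}

For $0\le\rho\le\rho'\le r<b$, the definition of $G$ gives
\begin{equation}\label{Gel}
G(\rho,r)\le2\bo(r)\,\hb(r)^{1/2},\qquad G(\rho,r)\le G(\rho,\rho')+G(\rho',r).
\end{equation}
Consequently it is enough to check (G) for $\rho\ge\rho'$, with any fixed $\rho'<b$.
Since $\hb(r)\le r\bo(r)$, we also have $G(\rho,r)\le2(\bo(r)^2+r^2)$. Thus
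\eqref{dom} implies (B) and (G), and our theorems contain the existence results of
\cite{CF15}.

\emph{The usual bulk potentials.} Condition (G) holds \emph{for every} $\beta_\Gamma$
if $\beta(r)=r^3$, if $\beta=\partial I_{[-1,1]}$, or if
$\beta(r)=\ln((1+r)/(1-r))$. The first two cases follow from \eqref{Gel}. In the third,
for $\rho\ge1/2$ we have $\hb(s)-\hb(\rho)\ge c(s-\rho)$, and H\"older's inequality
gives $G(\rho,r)\le C|\beta|_{L^6(0,1)}^2$. So (P) has weak and strong solutions for a
logarithmic bulk potential with a double obstacle on the boundary, and for a quartic
bulk potential with any boundary potential. For a logarithmic bulk potential and a
polynomial boundary potential, (B) fails. Then (R) has weak and strong solutions, and
the defect in \eqref{p4} is an $L^2(\Sigma)$ function supported in $\{|u_\Gamma|=1\}$.

\emph{Powers.} For $p,q>0$ and $|r|<1$ let
\begin{equation}\label{pow}
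\beta(r)=\operatorname{sign}(r)\bigl((1-|r|)^{-p}-1\bigr),\qquad
\beta_\Gamma(r)=\operatorname{sign}(r)\bigl((1-|r|)^{-q}-1\bigr).
\end{equation}
Then (B) holds, and \eqref{dom} means $p\le q$. By contrast,
\[
\text{(G)}\iff p<\tfrac12\ \text{ or }\ 3p\le4q+1,\qquad
\text{(S)}\iff\begin{cases}q\ge1\text{ or }p\ge3,&d=3,\\
q\ge\frac13\text{ or }p\ge\frac53,&d=2.\end{cases}
\]
The second equivalence is immediate. For the first, put $\kappa:=(3p-1)/2$,
$\sigma:=1-\rho\le1/2$ and $s:=1-r$. By scaling, $G(\rho,r)$ is comparable to
$\sigma^{-\kappa}I(s/\sigma)$, where
$I(x):=\int_x^1\eta^{-2p}(\int_\eta^1\zeta^{-p}d\zeta)^{-1/2}d\eta$. Moreover
$N(\rho)\ge c\sigma^{-\kappa}$, and the reverse bound holds if $p>1/3$. If $p<1/2$,
then $I$ is bounded and (G) holds. If $p\ge1/2$, then $I$ is unbounded and
$I(x)\le Cx^{-\kappa}$. Hence (G) holds when $\kappa\le2q$. When $\kappa>2q$, we
violate it by fixing a small ratio $s/\sigma$ and letting $\sigma\to0$.

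In Theorem 2.3, (G) cannot be replaced by the condition (i) of Theorem 2.4.

\paragraph{Proposition 2.6.}
{\it Let $d=2$, $\pi=\pi_\Gamma=0$, and take \eqref{pow} with $p=19/20$, $q=1/3$, so
that {\rm(B)} and {\rm(S)} hold. There are admissible data for which {\rm(P)} has no
weak solution.}

\subsection{Abstract formulation}

Define convex lower semicontinuous functionals on $\bH$ by
\[
\Psi(\bz):=\int_\Omega\hb(z)+\int_\Gamma\hb_\Gamma(z_\Gamma),\qquad
\Phi(\bz):=\tfrac12a(\bz,\bz)+\Psi(\bz),
\]
with $\Phi:=+\infty$ outside $\bV$. By convexity of $\Psi$, the relation
$\bg\in\partial\Phi(\bu)$ holds if and only if $\Phi(\bu)<\infty$ and
\begin{equation}\label{vi}
a(\bu,\bz-\bu)+\Psi(\bz)-\Psi(\bu)\ge(\bg,\bz-\bu)\quad\text{for all }\bz\in\bV.
\end{equation}
For such a pair we write $\Lambda:=1+|\bg|_{\bH}+|\bu|_{\bH}$.

\paragraph{Proposition 2.7.}
{\it Let $\bg\in\bH$. Then $\bg\in\partial\Phi(\bu)$ if and only if $\bu\in\bW_1$ and
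$\bxi:=\bg-\bA\bu$ satisfies $\xi\in\beta(u)$ a.e.\ in $\Omega$ and
$\xi_\Gamma\in\widetilde\beta_\Gamma(u_\Gamma)$ a.e.\ on $\Gamma$. In that case}
\begin{equation}\label{basic}
|\bu|_{\bW_1}+|\xi|_{L^1(\Omega)}+|\xi_\Gamma|_{H_\Gamma}
+|\hb(u_\Gamma)|_{L^1(\Gamma)}^{1/2}\le C\Lambda.
\end{equation}

\paragraph{Proposition 2.8.}
{\it Let $\bg\in\partial\Phi(\bu)$.
\begin{itemize}
\item[\rm(a)] If {\rm(G)} holds at both ends of $J$ and $|\bu|_{\bV}\le R$, then
$|\bu|_{\bW}\le C_R\Lambda$. If $J$ is bounded, $C_R$ does not depend on $R$.
\item[\rm(b)] If {\rm(G)} or {\rm(S)} holds at each end and $\Lambda\le R$, then
$|\bu|_{\bW}\le C_R$.
\end{itemize}}

By Proposition 2.7, finding a generalized solution of (R) amounts to finding
$\bv\in H^1(0,T;\bV_0^*)\cap L^\infty(0,T;\bV_0)$ and $\bmu\in L^2(0,T;\bV)$ that
satisfy \eqref{wf}, $\bu(0)=\bu_0$ and
\begin{equation}\label{abs}
\bg:=\bmu+\bff-\bpi(\bu)\in\partial\Phi(\bu)\quad\text{a.e. in }(0,T).
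\end{equation}

\section{Continuous dependence}

\paragraph{Proof of Theorem 2.1.}
By \eqref{wf}, $\frac12\frac d{dt}|\bw|_*^2=-(\bmu^{(1)}-\bmu^{(2)},\bw)$. By
\eqref{vi}, $(\bg^{(1)}-\bg^{(2)},\bw)\ge a(\bw,\bw)$. Hence \eqref{abs} and (A2) give
\begin{equation}\label{cd}
\frac12\frac d{dt}|\bw|_*^2+|\bw|_{\bV_0}^2\le(\bff^{(1)}-\bff^{(2)},\bw)+C|\bw|_{\bH}^2.
\end{equation}
The claim follows from \eqref{interp} and the inequalities of Young and Gronwall.\qed

\section{Existence}

\subsection{Approximation of the problem}

We use the viscous approximation of \cite{CF15}. For $\eps\in(0,1]$ let
$\B\beta_\eps=(\beta_\eps,\beta_{\Gamma,\eps})$ be the Yosida approximations of the
graphs. Let $\Phi_\eps$ be $\Phi$ with $\hb,\hb_\Gamma$ replaced by their
Moreau--Yosida regularizations, so that $\Phi_\eps$ increases to $\Phi$ as
$\eps\downarrow0$. For any Lipschitz nonlinearity, $\bff\in L^2(0,T;\bH)$ and
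$\bu_0\in\bV$, the problem
\begin{equation}\label{ap}
\eps\bv_\eps'+\bF^{-1}\bv_\eps'+\bA\bv_\eps
=\bP\bigl(\bff-\B\beta_\eps(\bu_\eps)-\bpi(\bu_\eps)\bigr),\quad
\bu_\eps=\bv_\eps+m_0\B1,\quad\bu_\eps(0)=\bu_0,
\end{equation}
has a unique solution
$\bv_\eps\in H^1(0,T;\bH_0)\cap C([0,T];\bV_0)\cap L^2(0,T;\bW)$. This is
\cite[Proposition 4.1]{CF15}, applied with zero graphs and the Lipschitz term
$\B\beta_\eps+\bpi$. Put
\[
\bg_\eps:=\bA\bu_\eps+\B\beta_\eps(\bu_\eps)\in\partial\Phi_\eps(\bu_\eps),\qquad
\bmu_\eps:=\eps\bv_\eps'+\bg_\eps+\bpi(\bu_\eps)-\bff.
\]
Then $\bP\bmu_\eps=-\bF^{-1}\bv_\eps'$.

\subsection{A priori estimates}

\paragraph{Lemma 4.1.}
{\it Uniformly in $\eps$, the function $\bv_\eps$ is bounded in
$H^1(0,T;\bV_0^*)\cap L^\infty(0,T;\bV_0)$, and $\eps^{1/2}\bv_\eps'$ is bounded in
$L^2(0,T;\bH)$.}

\paragraph{Proof.}
Write $\bff=\bff_1+\bff_2$ as in (A3). Let $\Pi$ be the primitive of $\bpi$ on $\bH$
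with $\Pi(\B0)=0$. Testing \eqref{ap} by $\bv_\eps'$ gives
\[
\int_0^t\bigl(\eps|\bv_\eps'|_{\bH}^2+|\bv_\eps'|_*^2\bigr)+\tfrac12|\bv_\eps(t)|_{\bV_0}^2
\le\Phi(\bu_0)+\Pi(\bu_0)-\Pi(\bu_\eps(t))+\int_0^t(\bff,\bv_\eps').
\]
Since $|\Pi(\bu_\eps)|\le C(1+|\bv_\eps|_{\bH}^2)$, we deduce from \eqref{interp} and
$\frac d{dt}|\bv_\eps|_*^2\le2|\bv_\eps|_*|\bv_\eps'|_*$ that
\[
|\Pi(\bu_\eps(t))|\le\tfrac18|\bv_\eps(t)|_{\bV_0}^2+\tfrac14\int_0^t|\bv_\eps'|_*^2
+C+C\int_0^t|\bv_\eps|_{\bV_0}^2.
\]
We integrate the term with $\bff_1$ by parts and use
$(\bff_2,\bv_\eps')\le|\bff_2|_{\bV}|\bv_\eps'|_*$. This gives
\[
\int_0^t(\bff,\bv_\eps')\le\tfrac18|\bv_\eps(t)|_{\bV_0}^2+\tfrac14\int_0^t|\bv_\eps'|_*^2
+C+C\int_0^t|\bff_1'|_{\bH}|\bv_\eps|_{\bV_0}^2.
\]
Gronwall's lemma concludes the proof.\qed

\paragraph{Lemma 4.2.}
{\it If $m(\bu)=m_0$ and $\bg$ belongs to $\partial\Phi(\bu)$ or to
$\partial\Phi_\eps(\bu)$, then $|m(\bg)|\le C(1+|\bP\bg|_{\bH}|\bv|_{\bH})$, with $C$
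independent of $\eps$.}

\paragraph{Proof.}
Choose $\delta>0$ with $m_0\pm\delta\in J$. The subgradient inequality gives
$\Phi((m_0\pm\delta)\B1)\ge\pm\delta(\bg,\B1)-(\bP\bg,\bv)$.\qed

\medskip
By Lemma 4.1, $\bP\bmu_\eps$ is bounded in $L^2(0,T;\bV)$, and so $\bP\bg_\eps$ is
bounded in $L^2(0,T;\bH)$. By Lemma 4.2, $\bg_\eps$ is bounded in $L^2(0,T;\bH)$.
Hence $\bmu_\eps$ is bounded in $L^2(0,T;\bV)$.

\subsection{Passage to the limit as $\eps\to0$}

\paragraph{Lemma 4.3.}
{\it Let $\Xi_\eps\ge0$ be convex lower semicontinuous functionals on a Hilbert space
that increase to a proper functional $\Xi$ as $\eps\downarrow0$. If
$y_\eps\in\partial\Xi_\eps(x_\eps)$, $x_\eps\to x$ strongly and $y_\eps\to y$ weakly,
then $y\in\partial\Xi(x)$.}

\paragraph{Proof.}
For $\eps<\eps'$ we have $\Xi(z)\ge\Xi_{\eps'}(x_\eps)+(y_\eps,z-x_\eps)$. Let
$\eps\to0$ and then $\eps'\to0$.\qed

\paragraph{Proof of Theorem 2.2, existence.}
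Along a subsequence, $\bv_\eps,\bmu_\eps,\bg_\eps$ converge weakly star in the spaces
above, and $\eps\bv_\eps'\to\B0$ in $L^2(0,T;\bH)$. By the Aubin--Lions--Simon lemma,
$\bu_\eps\to\bu$ in $C([0,T];\bH)$. The limit satisfies \eqref{wf} and the initial
condition. Lemma 4.3, applied to $\int_0^T\Phi_\eps$ on $L^2(0,T;\bH)$, yields
\eqref{abs}, because the subdifferential of $\int_0^T\Phi$ acts pointwise in time
\cite[Proposition 2.16]{Bre73}. Thus (R) has a generalized solution.

Now assume (B) at both ends. The graphs $\widetilde\beta_\Gamma$ and $\beta_\Gamma$
agree on $K$, except at endpoints of $K$ that are interior to $D(\beta_\Gamma)$. At
such a point $\hb=+\infty$. By \eqref{basic}, $u_\Gamma$ takes this value only on a
null set. Hence every solution of (R) solves (P). The necessity of (B) is proved in
Subsection~6.1.\qed

\subsection{Regularity results}

\paragraph{Proof of Theorem 2.3, sufficiency.}
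In \eqref{abs} we have $\bg\in L^2(0,T;\bH)$ and $\bu\in L^\infty(0,T;\bV)$. Apply
Proposition 2.8(a) at almost every time and integrate.\qed

\paragraph{Proof of Theorem 2.4, (i) implies (ii) and (iii).}
Statement (ii) follows from Proposition 2.8(b). Let $\bff\in H^1(0,T;\bH)$, and
suppose that $s\in[0,T)$ satisfies
\begin{equation}\label{lip}
|\bu(s+h)-\bu(s)|_*=O(h)\quad\text{as }h\downarrow0.
\end{equation}
Apply Theorem 2.1 to $\bu(\cdot+h)$ and $\bu$, divide by $h^2$ and let $h\to0$. We get
$\bv'\in L^\infty(s,T;\bV_0^*)\cap L^2(s,T;\bV_0)$. Therefore
$\bP\bmu=-\bF^{-1}\bv'\in L^\infty(s,T;\bV)\cap L^2(s,T;\bW)$. By Lemma 4.2, $m(\bmu)$
and $|\bg|_{\bH}$ are essentially bounded on $(s,T)$. Proposition 2.8(b) now shows
that the solution is strong on $(s,T)$.

Condition \eqref{lip} holds for almost every $s$. It remains to check it for $s=0$
under (A5). The constant function $\bu_0$, with zero chemical potential, solves (R)
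with the source $\bff(0)+\bmu_0$. For $\bw:=\bu-\bu_0$, \eqref{cd} gives
\[
\frac d{dt}|\bw|_*^2\le C|\bw|_*^2+C|\bff(t)-\bff(0)|_{\bH}^2+2|\bmu_0|_{\bV}|\bw|_*.
\]
Since $|\bff(t)-\bff(0)|_{\bH}^2\le Ct$, it follows that $\max_{[0,h]}|\bw|_*=O(h)$.\qed

\section{The subdifferential of the energy}

Fix $L>0$ such that $(y,\tau)\mapsto y-\tau\nu(y)$ is a diffeomorphism of
$\Gamma\times[0,2L]$ onto a collar of $\Gamma$, on which
$\tau=\operatorname{dist}(x,\Gamma)$. We shall use Green's formula
\begin{equation}\label{green}
a(\bu,\bz)=-\int_\Omega z\,\Delta u+\int_\Gamma(\partial_\nu u-\Delta_\Gamma u_\Gamma)z_\Gamma
\end{equation}
for $\bu\in\bV\cap(W^{2,1}(\Omega)\times H^2(\Gamma))$ and bounded $\bz\in\bV$. It
follows by approximating $z$ in $V$ by uniformly bounded smooth functions.

\paragraph{Proof of Proposition 2.7.}
Suppose that $\bu\in\bW_1$ satisfies the two inclusions. Then
$\Psi(\bu)\le\int_\Omega\xi u+\int_\Gamma\xi_\Gamma u_\Gamma<\infty$. If
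$\Phi(\bz)<\infty$, then $z_\Gamma\in K$ a.e., and \eqref{green} gives \eqref{vi} when
$\bz$ is bounded. The general case follows by truncation.

Conversely, let $\bg\in\partial\Phi(\bu)$. Taking $\bz=\B0$ in \eqref{vi} gives
$\Phi(\bu)\le\Lambda^2$.

\emph{Step 1: tangential regularity.} We apply difference quotients to the energy, as
in \cite{Sav98}. Let $X$ be a smooth vector field on $\overline\Omega$ that is tangent
to $\Gamma$, and let $\bz^s$ be the composition of $\bz$ with the flow of $X$ at time
$s$, $|s|\le1$. After a change of variables, $\Phi(\bu^s)$ depends on $s$ only through
smooth coefficients. Hence
\[
\Phi(\bu^s)+\Phi(\bu^{-s})-2\Phi(\bu)\le Cs^2\Phi(\bu).
\]
We also have $|\bz^s-\bz|_{\bH}\le C|s|\,a(\bz,\bz)^{1/2}$. Inequality \eqref{vi} can
be written as
\[
\Phi(\bz)-\Phi(\bu)\ge(\bg,\bz-\bu)+\tfrac12a(\bz-\bu,\bz-\bu).
\]
Add this for $\bz=\bu^s$ and $\bz=\bu^{-s}$. With $\bw:=\bu^s-\bu$ we have
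$\bu^s+\bu^{-s}-2\bu=\bw-\bw^{-s}$, and so
\[
\tfrac12a(\bw,\bw)\le Cs^2\Lambda^2+C|s|\Lambda\,a(\bw,\bw)^{1/2}.
\]
Thus the derivative of $\bu$ along $X$ belongs to $\bV$, with norm at most $C\Lambda$.

Compactly supported fields give $|u|_{H^2(\Omega')}\le C_{\Omega'}\Lambda$ for
$\Omega'\Subset\Omega$. Next take finitely many fields that span the tangent spaces of
$\Gamma$, extended independently of $\tau$ on $[0,L]$. They show that $u_\Gamma$ is
bounded by $C\Lambda$ in $H^2(\Gamma)$, and that $u$ is bounded by $C\Lambda$ in
\[
L^2(0,L;H^2(\Gamma))\cap H^1(0,L;H^1(\Gamma))\subset C([0,L];H^{3/2}(\Gamma)).
\]
As $d\le3$, we get $|u|_{C(\overline\Omega)}\le C\Lambda$. Put $\xi:=g+\Delta u$. In
the collar,
\begin{equation}\label{ode}
-\partial_\tau^2u+\xi=\tilde g,\qquad|\tilde g|_{L^2(\Gamma\times(0,L))}\le C\Lambda,
\end{equation}
since $\Delta-\partial_\tau^2$ contains only derivatives that are already under control.

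\emph{Step 2: the bulk inclusion.} Let $\phi\in C_c^1(\Omega)$, $0\le\phi\le1$, and
$k\in D(\hb)$. Taking $\bz=\bu+\phi(k\B1-\bu)$ in \eqref{vi} and using convexity, we get
\[
\int_\Omega\phi\bigl(\hb(k)-\hb(u)-\xi(k-u)\bigr)\ge0.
\]
A countable dense set of values $k$ gives $\xi\in\beta(u)$ a.e. Next take
$\bz=\phi\bu$. Since $\Psi(\phi\bu)\le\Psi(\bu)$, we obtain
$\int_\Omega\phi\,\xi u\le(\bg,\bu)$. Now $\xi u\ge0$, and $|\xi|\le C(1+\xi u)$
because $0\in J$. So $\xi\in L^1(\Omega)$, and \eqref{ode} gives $u\in W^{2,1}(\Omega)$.

\emph{Step 3: the boundary inclusion.} The function
$\xi_\Gamma:=g_\Gamma-\partial_\nu u+\Delta_\Gamma u_\Gamma$ is now integrable. Repeat
the first variation of Step 2 with $k\in J$ and $\phi\in C^1(\overline\Omega)$. By
\eqref{green},
\[
\int_\Omega\phi\bigl(\hb(k)-\hb(u)-\xi(k-u)\bigr)
+\int_\Gamma\phi\bigl(\hb_\Gamma(k)-\hb_\Gamma(u_\Gamma)-\xi_\Gamma(k-u_\Gamma)\bigr)\ge0.
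\]
Let the support of $\phi$ shrink to $\Gamma$ while its trace stays fixed. The first
integral tends to zero. Hence, a.e.\ on $\Gamma$,
$\hb_\Gamma(k)\ge\hb_\Gamma(u_\Gamma)+\xi_\Gamma(k-u_\Gamma)$ for all rational $k\in J$,
and then for all $k\in\overline J$. Since $u_\Gamma\in K$, this says that
$\xi_\Gamma\in\widetilde\beta_\Gamma(u_\Gamma)$.

\emph{Step 4: estimates on normal segments.} For a.e.\ $y\in\Gamma$, the function
$U(\tau):=u(y-\tau\nu(y))$ solves
\[
-U''+\xi=\tilde g\ \text{ in }(0,L),\qquad
-U'(0)+\xi_\Gamma=\tilde g_\Gamma:=g_\Gamma+\Delta_\Gamma u_\Gamma.
\]
Put
\begin{equation}\label{M}
M:=1+\int_0^L(\tilde g^2+U^2+U'^2)\,d\tau+\int_{L/2}^L\xi^2\,d\tau.
\end{equation}
By Step 1, $\int_\Gamma(M+\tilde g_\Gamma^2)\le C\Lambda^2$. Also $|U'(L)|\le CM^{1/2}$.
Choose $\delta>0$ with $\pm\delta\in J$, and test the equation by $\sigma(U)$, where
$\sigma(r):=\max\{-1,\min\{1,r/\delta\}\}$. We have $\xi\sigma(U)\ge|\xi|-C$ and
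$\xi_\Gamma\sigma(U(0))\ge|\xi_\Gamma|-C$. Therefore
\[
\int_0^L|\xi|\,d\tau+|\xi_\Gamma|\le C(M^{1/2}+|\tilde g_\Gamma|).
\]
The same bound follows for $\int_0^L|U''|$ and for $\max|U'|$. At some
$\tau_1\in(L/2,L)$ we have $\hb(U)\le\xi U\le CM$. The chain rule
\cite[Lemme 3.3]{Bre73} and lower semicontinuity then give
\[
\hb(U(0))\le CM+\int_0^{\tau_1}|\xi U'|\,d\tau\le C(M+\tilde g_\Gamma^2).
\]
Integration over $\Gamma$ proves $\bu\in\bW_1$ and \eqref{basic}.\qed

\paragraph{Proof of Proposition 2.8.}
By Step 1 and \eqref{ode}, it suffices to estimate $\int_\Gamma\int_0^L\xi^2$. We use
Lemma~A of the Appendix on each normal segment. By symmetry, consider points
$y$ with $u_\Gamma(y)\ge0$. Either $\int_0^L\xi^2\le CM$, or
\begin{equation}\label{fib}
\int_0^L\xi^2\,d\tau\le CM+G(\rho,u_\Gamma(y)),\qquad N(\rho)\le CM,
\end{equation}
for some $\rho\in[0,u_\Gamma(y))$. Note that
\begin{equation}\label{Th}
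\Theta(r)\le\hb(u_\Gamma(y))+\xi_\Gamma(y)^2\quad\text{for }0\le r<u_\Gamma(y).
\end{equation}

Suppose that the inequality in (G) holds. Letting $r\uparrow u_\Gamma(y)$ in it, we
obtain
\[
\int_0^L\xi^2\,d\tau\le C\bigl(M+\hb(u_\Gamma)+\xi_\Gamma^2+e^{|u_\Gamma|^\alpha}\bigr).
\]
The first three terms have integral at most $C\Lambda^2$ over $\Gamma$. The last one
is bounded if $b<\infty$. In general its integral is bounded in terms of
$|u_\Gamma|_{V_\Gamma}$, by Trudinger's inequality. If $d=2$ and $b=+\infty$, then
$V_\Gamma\subset C(\Gamma)$, and \eqref{Gel} bounds $G(\rho,u_\Gamma)$ in terms of
$|u_\Gamma|_{V_\Gamma}$. This proves (a), and it also treats the ends at which (G)
holds in (b).

Suppose that (S) holds and $\Lambda\le R$. We claim that $u_\Gamma\le r_R$ for some
$r_R\in[0,b)$. Then \eqref{Gel} and \eqref{fib} complete the proof. For $b=+\infty$ the
claim follows from \eqref{basic}. For $b<\infty$, let $\vartheta(s):=\Theta((b-s)^+)$
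for $s>0$, and $\vartheta(0):=\vartheta(0+)=+\infty$. This function is nonincreasing and
lower semicontinuous. By \eqref{basic} and \eqref{Th}, $b-u_\Gamma$ belongs to the set
\[
\Bigl\{w\in H^2(\Gamma):w\ge0,\ |w|_{H^2(\Gamma)}+\int_\Gamma\vartheta(w)\le C_R\Bigr\}.
\]
By Fatou's lemma this set is compact in $C(\Gamma)$. By (S) and Lemma~C, none of its
elements has a zero. So they have a common positive lower bound.\qed

\section{Necessity of the conditions}

Let $\bg\in\partial\Phi(\bu)$ and $m(\bu)\in J$. Then $\bu$, with $\bmu=\B0$, is a
time-independent solution of (R) for the admissible data
\begin{equation}\label{stat}
\bu_0=\bu,\qquad\bff=\bg+\bpi(\bu).
\end{equation}
By Theorem 2.1, any solution of (P) or (R) with these data has first component $\bu$.
In Subsections 6.1--6.3 we work at the right end $b$, the left end being symmetric.

\subsection{Solutions with a prescribed trace}

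\paragraph{Lemma 6.1.}
{\it Let $0\le h\in H$ and $0\le\psi\in H^2(\Gamma)$, with $\psi\in D(\beta_\Gamma)$
a.e.\ and $\Theta(\psi)\in L^1(\Gamma)$. Then there are $\bu$ and
$\bg\in\partial\Phi(\bu)$ such that $u\ge0$, $u_\Gamma=\psi$, $g=h-u$ and}
\[
|\bg|_{\bH}^2+|\bu|_{\bH}^2\le C\Bigl(|h|_H^2+|\psi|_{H^2(\Gamma)}^2+\int_\Gamma\Theta(\psi)\Bigr).
\]

\paragraph{Proof.}
Let $u_\eps\in H^2(\Omega)$ solve $u_\eps-\Delta u_\eps+\beta_\eps(u_\eps)=h$ with
trace $\psi$. Then $u_\eps\ge0$. Testing by $u_\eps$ gives
\[
e_\eps:=|u_\eps|_V^2+\int_\Omega\hb_\eps(u_\eps)\le|h|_H^2+2|\partial_\nu u_\eps|_{H_\Gamma}|\psi|_{H_\Gamma}.
\]
Testing by $X\cdot\nabla u_\eps$, where $X$ is a smooth extension of $\nu$, gives the
Rellich inequality
\[
\int_\Gamma\Bigl(\tfrac12|\partial_\nu u_\eps|^2-\tfrac12|\nabla_\Gamma\psi|^2-\hb_\eps(\psi)\Bigr)
\le C(e_\eps+|h|_H^2).
\]
Hence
$e_\eps+|\partial_\nu u_\eps|_{H_\Gamma}^2\le C(|h|_H^2+|\psi|_{V_\Gamma}^2+\int_\Gamma\hb(\psi))$.
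The pair
\[
\bigl(h-u_\eps,\ \partial_\nu u_\eps-\Delta_\Gamma\psi+\bo_\Gamma(\psi)\bigr)
\]
is a subgradient at $(u_\eps,\psi)$ of the functional obtained from $\Phi$ by
regularizing $\hb$ only. We conclude by compactness and Lemma 4.3.\qed

\paragraph{Proof of Theorem 2.2, necessity.}
Let (B) fail. Then $b=\max K\in\operatorname{int}D(\beta_\Gamma)$ and $\hb(b)<\infty$.
Apply Lemma 6.1 with $h=0$ and $\psi=b$, and put $\bxi:=\bg-\bA\bu$. We have
$0\le u\le b$. Also $u\not\equiv b$, since otherwise $\xi=-b<0$. So $m(\bu)\in J$.

For every $\lambda>0$, the pair $(g,g_\Gamma+\lambda)$ also belongs to
$\partial\Phi(\bu)$. Suppose that (P) has a solution for the corresponding data
\eqref{stat}. Then \eqref{wf} gives $\bmu=\omega(t)\B1$, and
\[
\xi+\omega\in\beta(u)\ \text{ a.e. in }Q,\qquad
\xi_\Gamma+\lambda+\omega\in\beta_\Gamma(b)\ \text{ a.e. on }\Sigma.
\]
As $u\ge0$, the first inclusion bounds $\omega$ from below independently of $\lambda$.
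Since $\beta_\Gamma(b)$ is bounded, the second is impossible for large $\lambda$.\qed

\subsection{Boundary layers}

In this subsection and the next, $b<\infty$ and (G) fails. By \eqref{Gel}, $\bo$ is
unbounded on $(0,b)$, so $b=\max K$. Again by \eqref{Gel}, there are
$\rho_k<r_k<b$ with $\rho_k\to b$ and
\begin{equation}\label{seq}
G(\rho_k,r_k)\ge8^kE_k,\qquad E_k:=1+N(\rho_k)+\Theta(r_k).
\end{equation}
This property is inherited by subsequences. We discard finitely many indices whenever
convenient. Define a decreasing function $U_k$ by
\[
U_k(0)=r_k,\qquad U_k'=-\sqrt{2\bigl(\hb(U_k)-\hb(\rho_k)\bigr)},
\]
until it reaches $\rho_k$. This happens at a point
$\ell_k\le(2b/\bo(\rho_k))^{1/2}$, so $\ell_k\to0$. Extend $U_k$ by the constant
$\rho_k$. Then $U_k\in W^{2,\infty}(0,\infty)$, $U_k''=\bo(U_k)$ a.e.\ in $(0,\ell_k)$, and
\begin{equation}\label{layer}
\int_0^\infty(U_k'')^2=\frac{G(\rho_k,r_k)}{\sqrt2},\qquad
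\int_0^\infty(U_k')^2\le\sqrt2\int_{\rho_k}^{r_k}\hb^{1/2}.
\end{equation}
We regard $U_k$ as a function of $\tau=\operatorname{dist}(x,\Gamma)$. Since
$\ell_k<L$, we have $|\Delta U_k-U_k''|\le C_0|U_k'|$ with $C_0$ independent of $k$.

\paragraph{Lemma 6.2.}
{\it Let $\bu$ be given by Lemma 6.1, and let $0\le\zeta\in H^2(\Omega)$. Suppose that
$\psi\ge r_k-\zeta$ on $\Gamma$ and
\begin{equation}\label{hge}
h\ge b+|\Delta\zeta|+C_0|U_k'|+1_{\{\tau>\ell_k\}}\,\bo\bigl((\rho_k-\zeta)^+\bigr).
\end{equation}
Then $\xi\ge U_k''$ a.e.\ in $\{\zeta=0,\ \tau<\ell_k\}$.}

\paragraph{Proof.}
Let $\underline u:=U_k-\zeta$. On the set $\{u<\underline u\}$, monotonicity gives
$\xi\le U_k''$ if $\tau<\ell_k$, and $\xi\le\bo((\rho_k-\zeta)^+)$ if $\tau>\ell_k$. So
on this set
\[
(1-\Delta)(\underline u-u)=\underline u-\Delta\underline u-h+\xi\le0.
\]
The function $(\underline u-u)^+$ is bounded and has zero trace. Testing by it, we get
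$u\ge\underline u$. The claim follows from the monotonicity of $\beta$.\qed

\medskip
Let $Y_k$ be the function of Lemma~B for $n=1$ and
$\vartheta(s)=\bo((\rho_k-s)^+)^2$, extended by zero to $s\le0$. It belongs to
$H^2_{\rm loc}(\mathbb R)$. Put
\[
y_k(s):=Y_k(s)s^{-2}+\bo\bigl((\rho_k-Y_k(s))^+\bigr)\quad\text{for }s>0,
\]
and $y_k(s):=0$ for $s\le0$. Lemma~B gives
\begin{equation}\label{yk}
\int_0^\infty y_k^2\le CN(\rho_k).
\end{equation}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$.

\paragraph{Proof of Theorem 2.3, necessity.}
Take $\psi:=r_k$ and
\[
\zeta:=\chi(4\tau/L)\,Y_k(\tau-\ell_k)+b\bigl(1-\chi(8\tau/L)\bigr),
\]
and let $h$ be the right-hand side of \eqref{hge}. Then
$h\le C(1+|U_k'|+1_{\{\tau<L\}}y_k(\tau-\ell_k))$. By \eqref{layer} and \eqref{yk},
$|h|_H^2\le CE_k$. The solution of Lemma 6.1 therefore satisfies $\Lambda^2\le CE_k$,
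and $m(\bu)\in J$. On the other hand, $\zeta=0$ for $\tau<\ell_k$, so Lemma 6.2 gives
$|\xi|_H^2\ge c\,8^kE_k$. Since $\Delta u=\xi-g$, the solutions with data \eqref{stat}
violate \eqref{lin} as $k\to\infty$.\qed

\subsection{A solution outside $H^2$}

\paragraph{Proof of Theorem 2.4, completion.}
Suppose that both (G) and (S) fail at $b$. It suffices to find $\psi$ and $h$ for which
the solution of Lemma 6.1 is not in $H^2(\Omega)$. Indeed, it then satisfies
$0\le u\le b$ and is not constant, so $m(\bu)\in J$, and the data \eqref{stat}
contradict both (ii) and (iii).

Since (S) fails, $\hb^{1/2}$ is integrable on $(0,b)$. Passing to a subsequence in
\eqref{seq}, we may assume that $\int_{\rho_k}^b\hb^{1/2}\le4^{-k}$. Define $R_k$ by
\[
R_k^{d-1}:=4^{-k}/E_k.
\]
Fix $x_0\in\Gamma$ and put $\varrho:=|x-x_0|$. The functional $S_n$ used below is
defined in the Appendix.

\emph{Step 1: the trace.} Let $\vartheta(s):=\Theta((b-s)^+)$. The failure of (S) means
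that $S_{d-1}[\vartheta]<\infty$. Let $Z_\Gamma$ be the function of Lemma~B for
$n=d-1$. Take a smooth dyadic partition of unity $\phi_j(s)=\phi(2^js)$,
$j\in\mathbb Z$, on $(0,\infty)$, with $\phi\ge0$ supported in $[1/2,2]$. Define
\[
w_j:=\min\bigl(\{b,\ Z_\Gamma(2^{1-j})\}\cup\{b-r_k:R_k\ge2^{-j-1}\}\bigr),\qquad
w:=\sum_jw_j\phi_j(\varrho).
\]
For $\varrho>0$, the definition gives
\begin{gather*}
0<w\le\min\{b,Z_\Gamma(4\varrho)\},\qquad w\le b-r_k\ \text{ if }\varrho\le R_k,\\
|\nabla^iw|\le CZ_\Gamma(\varrho)\varrho^{-i}\quad(i=0,1,2),\qquad
\vartheta(w)\le\vartheta(Z_\Gamma(\varrho))+\sum_k\Theta(r_k)1_{\{\varrho\le4R_k\}}.
\end{gather*}
By Lemma~B and $\sum_kR_k^{d-1}\Theta(r_k)<\infty$, the function $\psi:=b-w_{|\Gamma}$
belongs to $H^2(\Gamma)$ and $\Theta(\psi)\in L^1(\Gamma)$. Note that $\psi(x_0)=b$.

\emph{Step 2: the case $d=2$, $\hb(b)=+\infty$.} Take $h=0$, and suppose that
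$u\in H^2(\Omega)$. Then $u$ is H\"older continuous with exponent $6/7$. Also
$\psi\in C^{1,1/2}(\Gamma)$ has its maximum at $x_0$. Hence
$b-u\le C(|y-x_0|^{3/2}+\tau^{6/7})$ in the collar. For small $s$, the set
$\{u\ge b-s\}$ thus has measure at least $cs^{11/6}$. Since $\xi\in H$, we get
$\bo(b-s)\le Cs^{-11/12}$. This contradicts $\hb(b)=+\infty$.

\emph{Step 3: the source in the remaining cases.} Let
$\vartheta_1(s):=\bo((b-s)^+)^2$. Then $S_d[\vartheta_1]<\infty$. For $d=2$ this integral
equals $\hb(b)$. For $d=3$ its finiteness follows from
$s\bo(b-s)\le2\hb(b-s/2)$ and the integrability of $\hb^{1/2}$. Let $Z_\Omega$ be the
function of Lemma~B for $n=d$ and $\vartheta_1$. Put
$Z:=Z_\Gamma(4\varrho)+Z_\Omega(\varrho)$ and
\[
\zeta_k:=\bigl(1-\chi(2\varrho/R_k)\bigr)Z+\chi(\varrho/R_k)\,Y_k(\tau-\ell_k).
\]
Then $\zeta_k\ge Z$ where $\varrho\ge R_k$, and $\zeta_k\ge Y_k(\tau-\ell_k)$ where
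$\varrho\le R_k$. Step 1 gives $\psi\ge r_k-\zeta_k$ on $\Gamma$. On the support of the
second term of $\zeta_k$ we have $\tau-\ell_k\le2R_k$. So the derivative bounds of
Lemma~B show that the right-hand side of \eqref{hge}, with $\zeta=\zeta_k$, is at most
$h_0+h_k$, where
\[
h_0:=b+CZ\varrho^{-2}+\bo\bigl((b-Z)^+\bigr),\qquad
h_k:=C_0|U_k'|+C\,1_{\{\varrho\le2R_k\}}\,y_k(\tau-\ell_k),
\]
and $C$ does not depend on $k$. By Lemma~B, $h_0\in H$. By \eqref{layer} and \eqref{yk},
\[
|h_k|_H^2\le C\bigl(4^{-k}+R_k^{d-1}N(\rho_k)\bigr)\le C4^{-k}.
\]
Hence $h:=h_0+\sum_{k\ge1}h_k\in H$, and Lemma 6.2 applies to one and the same solution
for all $k$. Since $\zeta_k=0$ where $\varrho\le R_k/2$ and $\tau\le\ell_k$, we obtain
\begin{equation}\label{low}
\int_\Omega\xi^2\ge cR_k^{d-1}\int_0^{R_k/4}(U_k'')^2.
\end{equation}

\emph{Step 4: the tail of the layer.} For $0<\tau<\ell_k$ put $s:=b-U_k(\tau)$ and
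$\lambda:=\bo(b-s)$. We have $U_k''\ge\lambda$ on $(0,\tau)$ and $0\le U_k''\le\lambda$
beyond $\tau$. Taylor's formula gives $s\ge\tau|U_k'(\tau)|+\lambda\tau^2/2$. Therefore
\[
\tau^{d-1}\int_\tau^\infty(U_k'')^2\le\tau^{d-1}\lambda|U_k'(\tau)|
\le\tau^{d-2}\lambda s\le Cs^{d/2}\lambda^{2-d/2}\le CS_d[\vartheta_1].
\]
For $\tau\ge\ell_k$ the left-hand side vanishes. Take $\tau=R_k/4$ and use \eqref{seq},
\eqref{layer} and \eqref{low}. We find $\int_\Omega\xi^2\ge c\,2^k-C$ for all large $k$.
So $\xi\notin H$, and $u\notin H^2(\Omega)$.\qed

\subsection{Integrability in time}

\paragraph{Proof of Proposition 2.6.}
Choose $u_0,e\in C^\infty(\overline\Omega)$ such that $|u_0|\le1$, $u_0e=|e|$,
$\int_\Gamma e_\Gamma=0$ and $e_\Gamma\not\equiv0$. Let $\bff(t):=t^{-99/200}\B e$. These
data are admissible. Suppose that there is a weak solution, and put $\bw:=\bu-\bu_0$.
Since $|u|\le1$, we have $(\bff,\bw)\le0$. Thus
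\[
\frac12\frac d{dt}|\bw|_*^2=(\bff-\bg,\bw)\le\Phi(\bu_0)-\Phi(\bu)\le C|\bw|_{\bH}^{1/20},
\]
because $\bu_0\in\bW$ and $\hb,\hb_\Gamma$ are H\"older continuous on $[-1,1]$ with
exponent $1/20$. This gives first $|\bw|_*\le Ct^{1/2}$, then $|\bw|_{\bH}\le Ct^{1/4}$
by \eqref{interp}, and finally $|\bw|_*\le Ct^{1/2+1/160}$. Now
$\int_0^t\bP\bmu=-\bF^{-1}\bw(t)$ and $\int_\Gamma e_\Gamma=0$. As
$g_\Gamma=\mu_\Gamma+f_\Gamma$, for small $t$ we get
\begin{equation}\label{big}
\int_0^t(g_\Gamma,e_\Gamma)_{H_\Gamma}\ge ct^{101/200}-Ct^{1/2+1/160}\ge\tfrac c2\,t^{101/200}.
\end{equation}

Put $\kappa(y,t):=1+\max_{0\le\tau\le L}|\partial_\tau u|$. One-dimensional
interpolation gives $|\kappa|_{H_\Gamma}^2\le C(1+|u|_V|u|_{H^2(\Omega)})$, so
$\kappa\in L^4(0,T;H_\Gamma)$. If $s:=1-|u_\Gamma|$ is small, then $1-|u|\le2s$ for
$\tau\le s/\kappa$. Hence $\int_0^L\xi^2\,d\tau\ge cs^{-9/10}/\kappa$. Since
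$|\xi_\Gamma|\le s^{-1/3}$, we have a.e.\ on $\Sigma$
\[
|\xi_\Gamma|^{27/10}\le C\kappa\Bigl(1+\int_0^L\xi^2\,d\tau\Bigr).
\]
H\"older's inequality yields $\xi_\Gamma\in L^{54/25}(0,T;L^1(\Gamma))$. Therefore
\[
(g_\Gamma,e_\Gamma)_{H_\Gamma}=\int_\Gamma\bigl((\partial_\nu u+\xi_\Gamma)e_\Gamma
+\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma e_\Gamma\bigr)
\]
belongs to $L^{54/25}(0,T)$, and its integral over $(0,t)$ is $O(t^{29/54})$. As
$29/54>101/200$, this contradicts \eqref{big}.\qed

\section{Appendix}

We shall use a known inequality for nonnegative functions (compare \cite{LV95}). If
$0\le w\in H^2(\tau_2,\tau_3)$ and $\delta>0$, then an integration by parts and Young's
inequality give
\begin{equation}\label{LV}
\int_{\tau_2}^{\tau_3}\frac{w'^4}{(w+\delta)^2}\le9\int_{\tau_2}^{\tau_3}w''^2
-2\Bigl[\frac{w'^3}{w+\delta}\Bigr]_{\tau_2}^{\tau_3}.
\end{equation}
For negative arguments, $G$ and $N$ are defined by reflection.

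\paragraph{Lemma A.}
{\it Let $U\in W^{2,1}(0,L)$ with $U(0)\in\overline J$ satisfy $-U''+\xi=\tilde g$ and
$\xi\in\beta(U)$ a.e., where $\tilde g\in L^2(0,L)$ and $\xi\in L^2_{\rm loc}(0,L]$.
Define $M$ by \eqref{M}. Then either $\int_0^L\xi^2\le CM$, or there is
$\rho\ne U(0)$ between $0$ and $U(0)$ such that
\[
\int_0^L\xi^2\le CM+G(\rho,U(0)),\qquad N(\rho)\le CM.
\]
The constant $C$ depends only on $L$.}

\paragraph{Proof.}
The function $\phi:=\hb(U)$ is locally absolutely continuous on $(0,L]$, with
$\phi'=\xi U'$. By convexity,
\[
\phi(\tau+h)+\phi(\tau-h)-2\phi(\tau)\ge\xi(\tau)\bigl(U(\tau+h)+U(\tau-h)-2U(\tau)\bigr).
\]
So $\phi''\ge\xi U''$ in the sense of distributions. Hence the right derivative of
$\phi$ exists everywhere in $(0,L)$ and is right continuous. Its opposite
$\gamma:=-\phi'_+$ satisfies
\begin{equation}\label{gam}
\int_\tau^{\tau'}\xi U''\le\gamma(\tau)-\gamma(\tau')\quad\text{for }0<\tau\le\tau'<L.
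\end{equation}
Fix $M_1:=C_1M$, with $C_1\ge32$ large and depending only on $L$, such that
$\max U^2\le M_1$ and some $\tau_1\in(L/2,L)$ satisfies $\xi(\tau_1)\in\beta(U(\tau_1))$
and $|\gamma(\tau_1)|+\xi(\tau_1)^2\le M_1$. Let
\[
\tau_0:=\inf\{\tau\in(0,\tau_1]:\gamma(\tau)\le M_1\}.
\]
Since $\xi^2+U''^2=\tilde g^2+2\xi U''$, \eqref{gam} gives
\begin{equation}\label{inner}
\int_{\tau_0}^{\tau_1}(\xi^2+U''^2)\le5M_1.
\end{equation}
If $\tau_0=0$ we are done. Otherwise $\gamma>M_1$ on $(0,\tau_0)$ and
$\gamma(\tau_0)\le M_1$. By \eqref{gam} and \eqref{inner}, $\gamma\le4M_1$ on
$[\tau_0,\tau_1]$. On $(0,\tau_0)$ the function $\phi$ is strictly decreasing, hence
positive, so $U$ has a constant sign there. Assume that it is positive. Then $U$
decreases strictly from $U(0)$ to $\rho:=U(\tau_0)\ge0$.

\emph{The interval $(0,\tau_0)$.} Put
\[
D(\tau):=\hb(U(\tau))-\hb(\rho)\ge M_1(\tau_0-\tau),\quad
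E:=\bigl(U'(\tau_0)^2+2D\bigr)^{1/2},\quad\eta(\tau):=\max_{[\tau,\tau_0]}|U'|.
\]
Multiplying the equation by $2U'$ and integrating, we get
\[
|U'^2-E^2|\le2\int_\tau^{\tau_0}|\tilde gU'|\le2\eta\,(MD/M_1)^{1/2}\le\tfrac14\eta E.
\]
Both $\eta$ and $E$ are nonincreasing, so $\eta^2\le E^2+\eta E/4$. Thus $\eta\le2E$,
and then $U'^2\ge E^2/2\ge D>0$. In particular $\xi=\bo(U)$ a.e.\ in $(0,\tau_0)$, since
$\beta$ is multivalued at countably many points only. Changing variables, we obtain
\[
\int_0^{\tau_0}\xi^2\le\int_0^{\tau_0}\frac{\bo(U)^2|U'|}{\sqrt D}=G(\rho,U(0)).
\]
With \eqref{inner}, this is the first estimate.

\emph{The bound for $N(\rho)$.} We may assume that $\lambda:=\bo(\rho)>0$. Put
$w:=\rho-U$, $\sigma_1:=w(\tau_1)^+$ and $\delta:=M_1^2/\lambda^3$, and write
\[
N(\rho)=\int_0^\rho\bo(\rho-\sigma)^{3/2}\sigma^{-1/2}\,d\sigma.
\]
The range $\sigma<\delta$ contributes at most $2\lambda^{3/2}\delta^{1/2}=2M_1$. The
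range $\sigma>\sigma_1$ contributes at most
$2|\xi(\tau_1)|^{3/2}\rho^{1/2}\le2M_1$. If $\sigma_1>0$, choose
$[\tau_2,\tau_3]\subset[\tau_0,\tau_1]$ with $w(\tau_2)=0$, $w(\tau_3)=\sigma_1$ and
$0<w<\sigma_1$ in between. Then $w'(\tau_3)\ge0$. As $\lambda$ is the left derivative
of $\hb$ at $\rho$, we also have $0\le\lambda w'(\tau_2)=\gamma(\tau_2)\le4M_1$, that is,
$w'(\tau_2)^3/\delta\le64M_1$. By H\"older's inequality, \eqref{LV} and \eqref{inner},
the range $\delta<\sigma<\sigma_1$ contributes at most
\[
\sqrt2\int_{\tau_2}^{\tau_3}\frac{|\xi|^{3/2}|w'|}{(w+\delta)^{1/2}}
\le\sqrt2\Bigl(\int_{\tau_2}^{\tau_3}\xi^2\Bigr)^{3/4}
\Bigl(\int_{\tau_2}^{\tau_3}\frac{w'^4}{(w+\delta)^2}\Bigr)^{1/4}\le CM_1.
\]
This completes the proof.\qed

\medskip
In the next two lemmas, $\vartheta:(0,\infty)\to[0,\infty)$ is nonincreasing and
vanishes for large arguments. For $n\in\{1,2,3\}$ we put
\[
S_n[\vartheta]:=\int_0^\infty\sigma^{n/2-1}\vartheta(\sigma)^{1-n/4}\,d\sigma.
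\]

\paragraph{Lemma B.}
{\it If $0<S_n[\vartheta]<\infty$, there is an increasing $C^2$ bijection $Z$ of
$(0,\infty)$ such that, with an absolute constant $C$,}
\[
|sZ'|+|s^2Z''|\le CZ,\qquad
\int_0^\infty\bigl(Z^2s^{-4}+\vartheta(Z)\bigr)s^{n-1}\,ds\le CS_n[\vartheta].
\]

\paragraph{Proof.}
Let $A_0(\sigma):=\sigma^{n/2}\vartheta(\sigma)^{1-n/4}$ and
\[
A(\sigma):=C_2\int_0^\infty\frac{A_0(\eta)}{\cosh\ln(\sigma/\eta)}\,\frac{d\eta}\eta.
\]
For $\sigma/2<\eta<\sigma$ we have $A_0(\eta)\ge2^{-n/2}A_0(\sigma)$. So $A\ge A_0$ for
a suitable absolute constant $C_2$. Moreover
$\int_0^\infty A\,d\sigma/\sigma\le CS_n[\vartheta]$, and the first two derivatives of
$A$ with respect to $\ln\sigma$ are bounded in modulus by $A$. Define
$s(\sigma):=(\sigma^2/A(\sigma))^{1/(4-n)}$. As a function of $\ln\sigma$, $\ln s$ has
first derivative in $[1/3,3]$ and bounded second derivative. Its inverse
$\sigma=Z(s)$ therefore satisfies the derivative bounds. Finally,
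$Z^2s^{n-4}=A(Z)$, while $A\ge A_0$ gives $\vartheta(Z)s^n\le A(Z)$. The integral bound
follows from $ds/s\le3\,d\sigma/\sigma$.\qed

\paragraph{Lemma C.}
{\it Let $S_{d-1}[\vartheta]=+\infty$ and $\vartheta(0):=+\infty$. If
$0\le w\in H^2(\Gamma)$ and $\vartheta(w)\in L^1(\Gamma)$, then $w$ has no zero.}

\paragraph{Proof.}
Suppose that $w(x_0)=0$. Note that $w>0$ a.e.

If $d=2$, apply \eqref{LV} on the closed curve $\Gamma_0\subset\Gamma$ through $x_0$,
where there are no boundary terms. With $\sigma_0:=\max_{\Gamma_0}w>0$, H\"older's
inequality gives
\[
\int_0^{\sigma_0}\frac{\vartheta(\sigma)^{3/4}}{(\sigma+\delta)^{1/2}}\,d\sigma
\le\Bigl(\int_{\Gamma_0}\vartheta(w)\Bigr)^{3/4}\Bigl(9\int_{\Gamma_0}w''^2\Bigr)^{1/4}.
\]
Letting $\delta\to0$, we find $S_1[\vartheta]<\infty$, a contradiction.

If $d=3$, work in a chart that maps $x_0$ to the center of the unit disc. Let
$\bar w(s)$ be the mean of $w$ over the circle of radius $s$. It defines a radial $H^2$
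function, and $\bar w'/s$ is an eigenvalue of its Hessian. Hence
$\int_0^1\bar w'^2s^{-1}\,ds<\infty$. On at least half of each circle we have
$w\le2\bar w$, so $\int_0^1\vartheta(2\bar w)\,s\,ds<\infty$. Since $\bar w(0)=0$ and
$\bar w\not\equiv0$, the Cauchy--Schwarz inequality gives
\[
\int_0^{2\max\bar w}\vartheta^{1/2}\,d\sigma\le2\int_0^1\vartheta(2\bar w)^{1/2}|\bar w'|\,ds<\infty.
\]
Thus $S_2[\vartheta]<\infty$, again a contradiction.\qed

\end{document}
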